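\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newcommand{\nx}{\operatorname{next}}
\newcommand{\ein}{\operatorname{in}}
\newcommand{\eout}{\operatorname{out}}

\title{Trees of maximum degree 3 with co-trees of maximum degree 4\\
in planar 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unbaum conjectured that in any planar 3-connected graph some spanning
tree and its co-tree both have maximum degree at most 3. The best bound so
far was 4 for both trees. We obtain the optimal bound 3 for the tree together
with the bound 4 for the co-tree. Moreover, the co-tree has degree 4 only at
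vertices that lie in a 3-vertex cut of the dual graph. This proves the
conjecture for all planar 4-connected graphs. The general case remains open.
\end{abstract}

\section{Introduction}

Call a tree a \emph{$k$-tree} if its maximum degree is at most $k$. By a
theorem of Barnette from 1966 \cite{Bar66}, planar 3-connected graphs have
spanning 3-trees. The bound is optimal, since such graphs need not have a
Hamiltonian path. If $T$ is a spanning tree of a plane graph $G$, then the
duals of the edges outside $T$ form a spanning tree of the dual graph $G^*$,
the \emph{co-tree} of $T$. Gr\"unbaum asked in 1970 for Barnette's bound in
both trees at once.

\begin{conjecture}[\cite{Gru70}]\label{con}
In every planar 3-connected graph there is a spanning 3-tree whose co-tree is
also a 3-tree.
\end{conjecture}

Biedl \cite{Bie14} found a spanning 5-tree whose co-tree is a 5-tree. Ortlieb
and Schmidt \cite{OS24} lowered both bounds to 4. Ortlieb then bounded the
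number of vertices of degree 4 \cite{Ort24b}, and found a 3-tree whose co-tree
is a 4-tree under the assumption that $G$ is 4-connected \cite{Ort24a}.

This paper improves on these degree bounds in two ways. Every planar
3-connected graph has a spanning 3-tree whose co-tree is a 4-tree
(Theorem~\ref{thm}), and Conjecture~\ref{con} holds whenever $G$ or $G^*$ is
4-connected (Corollary~\ref{cor}). We do not prove the conjecture in full.

As in \cite{Bie14}, the tree is chosen so that it and its co-tree lie in
subgraphs of small degree. As in \cite{OS24}, the starting point is the
bidirected edges of an extremal Schnyder wood, and the difficulty is that they
form cycles. Our main observation is that, after a local exchange, every
remaining cycle has just three neighbours on its outside.
Section~\ref{se:back} sets this up. Section~\ref{se:primal} breaks the primal
cycles at a cost of at most one extra edge per face. Section~\ref{se:dual}
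breaks the dual cycles at no cost. It contracts them, in the spirit of
Edmonds' branching algorithm \cite{Edm67}, and treats their interiors by
induction.

\section{Background}\label{se:back}

Graphs are simple and plane, and we identify each edge with its dual edge.
Faces of 3-connected graphs are bounded by cycles. An \emph{angle} is an
incident pair of a vertex and a bounded face. Each angle has two edges.

A \emph{patch} is a 3-connected plane graph $\Gamma$ whose outer face is a
triangle $y_0y_1y_2$, listed in either direction. Indices are taken modulo 3.
Let $t_i$ be the bounded face at the edge $y_iy_{i+1}$. Vertices and edges not
on the outer triangle are \emph{inner}, and so are the bounded faces other
than $t_0,t_1,t_2$.

Let $I\subseteq\{0,1,2\}$ be non-empty. Suppose that a cycle $C$ of inner
vertices shares edges with exactly three faces outside $C$, and that none of
these is a face $t_i$ with $i\in I$. Then the three faces are called
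\emph{exceptional}. Our results follow from the next statement.

\begin{proposition}\label{prop}
There is a tree $T$ of inner edges of $\Gamma$ that spans exactly the inner
vertices and the $y_i$ with $i\in I$, such that:
\begin{itemize}
\item[(a)] inner vertices have degree at most 3, and each $y_i$ with $i\in I$
is a leaf;
\item[(b)] each inner face has at most three edges outside $T$, or at most
four if it is exceptional;
\item[(c)] $t_i$ has at most one inner edge outside $T$ if $i\in I$, and at
most two otherwise.
\end{itemize}
\end{proposition}

The proof is by induction on the number of vertices and ends in
Section~\ref{se:together}. For $\Gamma=K_4$, join the inner vertex to the
$y_i$ with $i\in I$. From now on fix $\Gamma\neq K_4$ and $I$.

\subsection{Edge directions}

Vertices and bounded faces are called \emph{elements}. An inner edge is
incident to four elements, two ends and two faces, which alternate around its
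midpoint. We will let three of the four \emph{pay} for the edge.

We use the following consequence of Felsner's work on Schnyder woods
\cite{Fel01,Fel04}. Attach rays to three outer vertices of a 3-connected plane
graph. In the dual, replace the vertex of the outer face by a triangle
$b_0b_1b_2$ whose edges cross these rays, and attach a ray to each $b_j$.
Superimpose the two graphs, make each crossing a vertex, and let all six rays
end in a new vertex $v_\infty$. The result has an orientation with outdegree 3
at primal and dual vertices, 1 at crossings, and 0 at $v_\infty$.

Apply this to $\Gamma$ and $y_0,y_1,y_2$, and let an element pay for an edge
if it is directed towards the crossing on that edge. All rays are directed
towards $v_\infty$. Hence each $b_j$ uses up its outdegree on the rays, and
$y_iy_{i+1}$ is paid for by $y_i,y_{i+1},t_i$. Counting inner edges only, as
we do from now on, we get:
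\begin{equation}\label{eq:pay}
\text{inner elements pay for three edges, each $t_i$ for two, and each $y_i$
for none.}
\end{equation}

Read the four elements at an inner edge $e$ clockwise, starting with the one
that does not pay. Call them the \emph{right}, \emph{tail}, \emph{left} and
\emph{head} of $e$, and view $e$ as an arc that \emph{leaves} its tail and
\emph{enters} its head. The names agree with the picture. The edge is
\emph{primal} if its tail and head are vertices, and \emph{dual} if they are
faces. Let $\nx(e)$ be the other edge of the angle formed by the tail and the
right of $e$. It is the clockwise successor of $e$ around the tail.

The two edges of an angle see its two elements in opposite clockwise orders.
This gives the following.

\begin{observation}\label{obs:local}
Let $e$ have tail $x$ and right $u$, and let $e'=\nx(e)$ be inner.
\begin{itemize}
\item If $x$ does not pay for $e'$, then $e'$ leaves $u$ and $\nx(e')=e$.
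\item If $e'$ leaves $x$, then $u$ is the left of $e'$.
\item $e'$ enters $x$ if and only if $u$ is the right of $e'$.
\end{itemize}
\end{observation}

Let $d_i$ be the inner edge of $t_i$ at $y_i$. Under (\ref{eq:pay}), every
inner edge at $y_i$ has $y_i$ as its right. So $t_i$ pays exactly for its two
inner edges at $y_i$ and $y_{i+1}$. After reflecting $\Gamma$ if necessary,
$d_i$ leaves $t_i$ for all $i$, and the other edge enters $t_i$.

\begin{lemma}\label{lem:stable}
The payments can be chosen to satisfy (\ref{eq:pay}), except that for $i\in I$
the edge $d_i$ is paid for by $y_i$ instead of $t_i$, and such that:
\begin{itemize}
\item[(S1)] the tail of $e$ pays for $\nx(e)$ whenever $\nx(e)$ is inner;
\item[(S2)] no element is the tail of three edges.
\end{itemize}
\end{lemma}
\begin{proof}
We first achieve (S1) and (S2) under (\ref{eq:pay}). This amounts to moving
down in Felsner's lattice \cite{Fel04}. If (S1) fails for $e$, exchange the
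rights of $e$ and $\nx(e)$. If (S1) holds and $x$ is the tail of three edges,
then these are all the edges at $x$. Make the left of each of them its new
right. By Observation~\ref{obs:local}, both moves preserve (\ref{eq:pay}).

In a move, the right of each affected edge advances clockwise past one or two
angles, and each such angle is passed at both of its edges. The four angles at
an edge are passed in cyclic order, so their numbers of passes differ by at
most one. Edges at outer vertices are never affected. By connectivity, the
process stops.

Now make $t_i$ the right of $d_i$ for each $i\in I$. Then $d_i$ is a primal
edge from an inner vertex $x$ to $y_i$, and no edge leaves $t_i$. So only
$d_i$ could violate (S1). In that case $x$ is the right of $\nx(d_i)$, and
$t_i$ pays for this edge. It is then the edge of $t_i$ at $y_{i+1}$, whose
right is $y_{i+1}$ or $t_{i+1}$, a contradiction.

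If (S2) fails, it fails at such a vertex $x$. Then $x$ has degree 3 and all
its edges leave it. The left of $\nx(d_i)$ is $t_i$, so $\nx(d_i)$ is again
the edge of $t_i$ at $y_{i+1}$. It is primal, so it equals $d_{i+1}$ and
$i+1\in I$. Repeating this shows that $t_0,t_1,t_2$ are triangles at $x$. Thus
$\Gamma=K_4$, which was excluded.
\end{proof}

These payments stay fixed for the rest of the proof. If two edges $e,e'$ leave
the same element, then it pays for $e,e',\nx(e),\nx(e')$, so one of $e,e'$ is
the successor of the other. If $s$ and $\nx(s)$ have the same tail, we say
that $\nx(s)$ \emph{releases} $s$. By (S2), a released edge releases no edge.

The purpose of this notion is the following. The left of an edge pays for it
without being its tail or head, so this payment is spare. If $s$ is released,
then the right of $s$ is the left of $\nx(s)$ and can spend its spare payment
on $s$. Then $s$ may be used in either the tree or the co-tree.

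\begin{lemma}\label{lem:count}
Let $C$ be a cycle of inner vertices in $\Gamma$, or of inner faces in
$\Gamma^*$. Let $\alpha$ count the payments of elements strictly inside $C$
for edges of $C$. Let $\beta$ count the payments of nodes of $C$ for edges
strictly inside $C$. Then $\alpha-\beta=3$.
\end{lemma}
\begin{proof}
Suppose $r$ edges lie strictly inside $C$. By Euler's formula, so do $r+1$
elements, and all of them are inner. Counting the payments for these edges
gives $3r=3(r+1)-\alpha+\beta$.
\end{proof}

\subsection{Edge labels}

Label the angles with elements of $\mathbb Z_3$ so that, going clockwise
around the midpoint of an inner edge, the label increases by one on passing an
element that pays, and is unchanged on passing the right. To see that this is
possible, join two angles when they are consecutive around a midpoint. The
bounded faces of the resulting plane graph correspond to the inner edges and
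the inner elements, and around each of them the increments sum to $\pm3$.
Consequently, going counter-clockwise around an element, the label increases
by one exactly at the edges for which the element pays.

A \emph{run} of a face $f$ is a maximal sequence of consecutive inner edges of
$f$ whose right is $f$. It is a directed path of primal edges. All angles of
$f$ along a run have the same label, which we give to the run and its edges.
Different runs of an inner face have different labels. Each $t_i$ has at most
one run, and for $i\in I$ this run ends with $d_i$ at $y_i$.

Since $I\neq\emptyset$, some label is not used by a run of any $t_i$ with
$i\notin I$. Fix such a label and call it \emph{special}.

\section{Directed cycles in the primal graph}\label{se:primal}

Section~\ref{se:dual} will cancel some of the releases. Here we show that
every directed primal cycle can be broken in a way that is not affected by
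this.

\begin{definition}
An edge is \emph{risky} if it is the last edge of a run of an inner face. Let
$f$ be an exceptional inner face with a special run. The \emph{extra edge} of
$f$ is the last edge of this run that releases no edge, if there is one. A
primal edge is \emph{loose} if it is an extra edge, or if it is released by an
edge that is not risky.
\end{definition}

Note that a loose edge releases no edge.

\begin{lemma}\label{lem:loose}
Every directed cycle $C$ of primal edges contains a loose edge.
\end{lemma}
\begin{proof}
No edge leaves an outer vertex, so Lemma~\ref{lem:count} applies. If the
inside of $C$ were on its right, we would have $\alpha=0$, which is
impossible. So $\alpha=|C|$ and $\beta=|C|-3$. Each vertex of $C$ pays for its
two edges on $C$ and for one more edge. Hence exactly three vertices, the
\emph{turns}, pay for an edge outside $C$.

Let $e$ be the edge of $C$ that leaves a vertex $v$. By (S1), $\nx(e)$ is the
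outside edge paid for by $v$ if $v$ is a turn, and is the preceding edge of
$C$ otherwise. So the turns split $C$ into three \emph{sides}, each contained
in a run. The three faces of these runs are distinct. At each turn the label
changes by one in the same sense, so one side is special.

Consider a side $e_p,\dots,e_q$ in a run $e_1,\dots,e_r$ of a face $f$. Let
$s$ be the edge of $C$ after $e_q$. If $q<r$, then $e_{q+1}$ leaves the turn
at the end of $e_q$ and differs from $s$. Hence $e_{q+1}=\nx(s)$, and
$e_{q+1}$ releases $s$.

If some side has $f=t_i$ with $i\in I$, then $q<r$ because the run ends at
$y_i$. The edge $e_{q+1}$ is not risky, so $s$ is loose. Otherwise consider
the special side. Its face $f$ is inner and exceptional. If $q\le r-2$, then
again $s$ is loose. So assume $q\geq r-1$. Then any edge of the run after
$e_q$ releases $s$.

The tail of $e_p$ is a turn. It pays only for $e_p$, for $\nx(e_p)$ and for an
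entering edge. As its degree is at least 3, $e_p$ releases no edge. Therefore
the extra edge of $f$ is one of $e_p,\dots,e_q$.
\end{proof}

\section{On Gr\"unbaum's conjecture}\label{se:dual}

We now turn to the dual cycles. The vertices inside such a cycle will be
joined to an outside vertex. That vertex affords the new edge by giving up
another edge, called a gate.

\subsection{Boxes}

Let $K$ be a directed cycle in $\Gamma^*$ that has its outside on the right
and uses no face incident to an outer vertex. Every edge crossed by $K$ has a
right-hand end. Suppose that this end changes at exactly three faces of $K$,
the \emph{corners}. Then there are three distinct right-hand ends, the
\emph{attachments}.

Let $X$ be the set of vertices inside $K$. We call $X$ a \emph{box}, and its
\emph{edges} are those with an end in $X$. The faces other than the corners
that contain such an edge are \emph{covered}. All their edges belong to the
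box.

Let $K$ enter the corner $t$ across $\ein(t)$ and leave it across $\eout(t)$.
Let $y^+(t)$ and $y(t)$ be the right-hand ends of $\ein(t)$ and $\eout(t)$,
respectively. The \emph{gate} of $t$ is the edge of $t$ at $y^+(t)$ other than
$\ein(t)$. The \emph{following corner} is the corner $t'$ with
$y(t')=y^+(t)$. A face may be a corner of more than one box, and we regard
these as different corners.

\begin{definition}\label{def:family}
A \emph{family} is a set of edge-disjoint boxes in which each corner is
declared \emph{open} or \emph{closed}, subject to the following conditions.
Each corner $t$ pays for $\ein(t)$ and has one of five types. In the first
three types, $\eout(t)$ is a dual edge and is the only edge that leaves $t$.
\begin{itemize}
\item[(A)] The gate is not $\nx(\eout(t))$. It is a risky edge with right $t$
and head $y^+(t)$.
\item[(B)] The gate is $\nx(\eout(t))$. It is a dual edge with head $t$ and
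left $y^+(t)$.
\item[(C)] The gate is $\nx(\eout(t))$. It is a primal edge from $y^+(t)$ to
$y(t)$ with left $t$.
\item[(FA)] The face $t$ is also an open A-corner of another box, and
$\eout(t)$ is the gate of that corner.
\item[(FB)] The edge $\eout(t)$ leaves $t$ and is released by the gate, which
is also the gate of an open B-corner of another box.
\end{itemize}
In types FA and FB the other corner \emph{feeds} $t$, and $t$ is closed. An
open C-corner has a loose gate, or has the same gate as an open A-corner. In
the latter case the two corners are \emph{twins}.

Apart from the edges $\eout(t)$ at FA-corners, the cycle of a box crosses only
dual edges, each in its own direction.
\end{definition}

The gate of an open corner is called an \emph{open gate}. A primal open gate
is risky or loose.

\begin{observation}\label{obs:feed}
\begin{itemize}
\item[(1)] A corner of type B, C or FB has only its gate outside its box.
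\item[(2)] If $t_1$ feeds $t_2$, then $y(t_2)=y^+(t_1)$ and
$y^+(t_2)=y(t_1)$.
\item[(3)] A face is a corner of two boxes only as in type FA, and then all
its edges lie in these two boxes.
\end{itemize}
\end{observation}
\begin{proof}
In (1) the gate joins $y(t)$ to $y^+(t)$.

In type FA, $\eout(t_2)$ is the gate of $t_1$, and its right-hand end is
$y^+(t_1)$. The edge $\ein(t_2)$ is the only edge outside the first box for
which the face pays. So it is $\nx(\eout(t_1))$, whose right-hand end is
$y(t_1)$. Thus the two boxes contain all edges of the face.

In type FB with gate $\ell$, the right of $\eout(t_2)$ is the left of $\ell$,
which is $y^+(t_1)$. By (S1), $\ein(t_2)=\nx(\ell)$. Its right-hand end is the
right of $\ell$, which is $y(t_1)$.

Finally, a corner that is not of type FA pays for two edges of its box. No
face can do this for two boxes.
\end{proof}

Give each uncovered bounded face at most one \emph{pointer} to another face,
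as follows.
\begin{itemize}
\item[(P1)] A face that is not a corner considers the edges that leave it and
are not open gates. If there is one, it points across it. If there are two, it
points across the one that releases the other.
\item[(P2)] An open corner whose gate lies in no box points across its gate.
The exception is an A-corner with a twin, which has no pointer.
\item[(P3)] A closed corner points to the following corner.
\end{itemize}
A \emph{sink} is an uncovered face without a pointer. A face is \emph{rooted}
if its pointers lead to a sink. A family is \emph{good} if, for each box, all
three corners lead to the same sink. In particular, each box of a good family
has an open corner.

In every family, the faces incident to outer vertices are rooted. Indeed, they
are neither corners nor covered. The dual edges at $y_i$ all have right $y_i$,
and they are neither released nor gates. So they give pointers that lead
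around $y_i$ to $t_{i-1}$. For $i\notin I$ these pointers start at $t_i$,
while for $i\in I$ the face $t_i$ is a sink.

\subsection{Rooting all faces}

\begin{lemma}\label{lem:root}
There is a good family in which every uncovered bounded face is rooted.
\end{lemma}
\begin{proof}
The empty family is good. Choose a good family $\mathcal B$ whose boxes have
as many edges as possible, and suppose that some face is not rooted. Call the
boxes of $\mathcal B$ \emph{old}. Old corners are rooted, and so are both
faces at an old open gate that lies in no box.

\medskip\noindent\emph{Step 1: Adding new boxes.}
We add \emph{new} boxes one at a time. During Steps 1 and 2 we suspend rule
(P3) for new boxes, so their closed corners have no pointer. While the
pointers contain a directed cycle $K$, do the following.
\begin{itemize}
\item Make the inside of $K$ a new box, and delete all boxes inside $K$.
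\item Open its A-corners, its B-corners, and its C-corners with a loose gate.
\item Open every new C-corner that has the same gate as a new A-corner.
\end{itemize}
We verify by induction that this always gives a family.

A face that is rooted in $\mathcal B$ keeps its pointer until it is enclosed by
a new box. Indeed, new corners were not rooted in $\mathcal B$, and the gate of
a new B-corner enters that corner, so it did not carry the pointer of a rooted
face. Also, a pointer path from a rooted face to its sink cannot meet $K$, so
it is enclosed entirely or not at all. Hence $K$ uses only faces that were not
rooted in $\mathcal B$.

No pointer enters a new corner of type B or C. Such a pointer would have to
cross the gate. But B-gates are open, and an A-corner with the same gate as a
C-corner has no pointer. So each pointer of $K$ comes from (P1), or crosses
the gate of a new A-corner from its right to its left. In both cases the face
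that is entered pays for the crossed edge.

Suppose $K$ crosses $g$ gates. Each of them starts at a face that pays for two
edges of its box, and these edges lie to the right of $K$. If the inside of
$K$ were on the right, Lemma~\ref{lem:count} would apply with $\alpha=g$ and
$\beta\geq 2g$, which is impossible. So the inside is on the left,
$\alpha=|K|$ and $\beta=|K|-3$. Each face of $K$ pays for at most one edge
inside $K$, so exactly three faces pay for none.

If a face of $K$ pays for an edge inside, then it leaves by a pointer of kind
(P1), across some edge $e$. By (S1) it is entered across $\nx(e)$, so the
right-hand end does not change. Each of the other three faces has an edge
outside $K$, so the right-hand end changes there. These are the corners.

Let $t$ be one of them. If $\eout(t)$ is a gate, then $t$ has type FA.
Otherwise $t$ pays exactly for $\ein(t)$, $\eout(t)$ and $e'=\nx(\eout(t))$.
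\begin{itemize}
\item Suppose $e'$ leaves $t$. By (P1) it is an open gate, and by (S1) we have
$\nx(e')=\ein(t)$. So $t$ has type FB.
\item Suppose $e'$ does not leave $t$ and is the gate of $t$. Its right is
$y(t)$ or its other face. This gives type B or C.
\item Suppose $e'$ does not leave $t$ and is not the gate. Then $t$ does not
pay for the gate. The gate enters $y^+(t)$ and is followed on $t$ by
$\ein(t)$, so it ends a run. This gives type A.
\end{itemize}

The cycle $K$ crosses no edge of an existing box, and a box with a corner on
$K$ lies outside $K$. So the boxes remain edge-disjoint. Two twins, or a
feeding corner and the corner it feeds, are equal or adjacent faces and do not
lie on $K$. So their boxes are deleted together or not at all. Hence we have a
family again. Each round increases the number of edges in boxes, so Step 1
ends. It creates at least one new box.

\medskip\noindent\emph{Step 2: Some new open corner feeds no corner.}
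Suppose not. Then every new corner feeds, is fed, or is a closed C-corner.
Associate with each new corner $t$ the arc from $y^+(t)$ to $y(t)$. The three
arcs of a box form a directed triangle. By Observation~\ref{obs:feed}(2), the
arcs of feeding and fed corners cancel in pairs. So the gates of the closed
new C-corners form a directed graph in which every indegree equals the
outdegree.

If this graph has an edge, then it has a directed cycle of primal edges, none
of which is loose. This contradicts Lemma~\ref{lem:loose}. If it has no edge,
then by Observation~\ref{obs:feed} the corners and covered faces of the new
boxes form a set that is closed under adjacency in $\Gamma^*$. This set misses
the outer face, again a contradiction.

\medskip\noindent\emph{Step 3: Keeping some of the new boxes.}
Call a new open corner that feeds no corner an \emph{outlet}. At the end of
Step 1 the pointers have no cycle. Follow them from some outlet, and let $z$
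be the face where they end. \emph{Keep} all outlets whose pointers lead to
$z$, including $z$ itself if it is an outlet, and keep their boxes. Then,
repeatedly, keep every corner that feeds a corner of a kept box, and keep its
box.

Form $\mathcal B'$ from the kept boxes and the old boxes not enclosed by them.
In a kept box, exactly the kept corners are open. Rule (P3) now applies to all
boxes. If one of two twins is kept, then so is the other, since the C-corner
points to the A-corner and the latter has no pointer. So $\mathcal B'$ is a
family. We show that it is good.

Consider the pointer path from a kept outlet to $z$ at the end of Step 1. No
pointer enters a new corner of type B or C, or a face as in type FA. An
FB-corner is entered only from its feeding corner, which is not an outlet and
is not entered by any pointer. So every new corner on the path is an outlet,
and is kept. Now let $f$ be a face on the path that is not a corner. If a
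newly opened gate leaves $f$, then it belongs to a B-corner that points to
$f$. This corner is an outlet and is kept too. Thus all faces on the path have
the same pointers in $\mathcal B'$, and $z$ is a sink of $\mathcal B'$.

Now go through the kept boxes from the last created to the first. By (P3),
each closed corner leads to an open corner of its box. That corner is a kept
outlet, or it equals or points to a corner of a later kept box. So all corners
of kept boxes lead to $z$. The corners of the remaining old boxes lead to the
same sinks as in $\mathcal B$.

Hence $\mathcal B'$ is good. Its boxes contain all edges of the old boxes, and
also the edges crossed by the cycles of the kept boxes. This contradicts the
choice of $\mathcal B$.
\end{proof}

\subsection{Putting it all together}\label{se:together}

\begin{proof}[Proof of Proposition~\ref{prop}]
Take a family as in Lemma~\ref{lem:root}. Let $\Gamma'$ arise from $\Gamma$ by
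replacing each box $X$ with one vertex $z_X$ joined to the three attachments.
The edge $z_Xy^+(t)$ is the \emph{spoke} of the corner $t$. It separates $t$
from the following corner. The bounded faces of $\Gamma'$ are the uncovered
faces. Partition the edges of $\Gamma'$ into three sets.
\begin{itemize}
\item $D$ consists of the edges crossed by pointers, where a pointer of kind
(P3) crosses the spoke, and of the outer edges $y_iy_{i+1}$ with $i\in I$.
\item $F$ consists of the inner edges of $\Gamma$ outside the boxes that are
not open gates, and that are extra edges or are released by an edge that is
not an open gate.
\item $P$ consists of all other edges.
\end{itemize}
Outside the boxes, every open gate is in $D$ and every dual edge is in
$D\cup F$. So $P$ consists of primal edges, the spokes of open corners, and
the outer edges $y_iy_{i+1}$ with $i\notin I$. No loose edge is in $P$,
because a primal edge that releases an edge and is not risky cannot be an open
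gate.

\medskip\noindent\emph{The tree.}
Let the sinks $t_i$, $i\in I$, point to the outer face. Every face still has
at most one pointer and there is no directed cycle. So $D$ contains no dual
cycle, and $\Gamma'-D$ is connected.

Next we show that $P$ contains no cycle. A cycle through $z_X$ would use the
spokes of two corners of $X$, and these corners would lie on opposite sides of
it. But they lead to the same sink, so they are joined by a dual path in $D$.
This is impossible. For the other cycles, direct the outer edges in $P$ from
$y_i$ to $y_{i+1}$. At most one edge of $P$ leaves each vertex, so a cycle
must be directed. It avoids the outer vertices because $I\neq\emptyset$. By
Lemma~\ref{lem:loose} it contains a loose edge, which is impossible.

Extend $P$ to a spanning tree $T'$ of $\Gamma'-D$. All dual edges at outer
vertices lie in $D$. Hence the vertices $y_i$ with $i\notin I$ form pendant
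paths of outer edges in $T'$. Delete them. Each $y_i$ with $i\in I$ is now a
leaf.

For a box $X$, its edges together with a triangle on its attachments form a
patch $\Gamma_X$. It is 3-connected, since each vertex of $X$ has three paths
to the three attachments that share only that vertex. It is smaller than
$\Gamma$, since it contains no outer vertex of $\Gamma$. Name its outer
vertices so that each corner $t$ plays the role of $t_i$ with $y_i=y^+(t)$ and
$y_{i+1}=y(t)$. Let the open corners determine the index set, and apply
induction.

We obtain a tree that spans $X$ and has one edge to $y^+(t)$ for each open
corner $t$. It omits at most one edge of the box at each open corner, and at
most two at each closed corner. Substitute this tree for the star at $z_X$.
Doing so for all boxes gives a tree $T$ with the required vertex set.

Vertices in boxes and covered faces satisfy (a) and (b) by induction, since an
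exceptional inner face of $\Gamma_X$ is exceptional in $\Gamma$. For the other
elements we charge edges to distinct payments.

\medskip\noindent\emph{Vertices.}
Let $v$ be a vertex in no box, and let $e\in T$ be incident to $v$.
\begin{itemize}
\item If $e$ is in no box and $v$ pays for $e$, charge this payment.
\item If $e$ is in no box and $v$ is its right, then $e$ is a released dual
edge in $F$. Charge the payment of $v$ for $\nx(e)$.
\item If $e$ is in a box, then $v=y^+(t)$ for an open corner $t$. Charge the
payment of $v$ for the gate of $t$.
\end{itemize}
An open gate is not charged by the first two rules. If it belongs to twins,
then the two corners charge its two different ends. A dual edge that releases
an edge is not in $F$, so it is not charged by both of the first two rules.
Thus no payment is charged twice, and $v$ has degree at most 3.

\medskip\noindent\emph{Faces.}
Let $f$ be an uncovered bounded face. We first handle its edges in boxes. A
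corner that is not of type FA pays for two edges of its box, and we charge to
these the at most two edges of that box on $f$ that are not in $T$. If the
corner is open, one of the two payments is left over. At an open A-corner, use
it for the gate if the gate is in no box. Otherwise $f$ is an FA-corner of a
second box. Then the leftover payment and the payment for the entering edge of
that corner cover the second box.

Now let $e\notin T$ be any other inner edge of $f$.
\begin{itemize}
\item If $f$ pays for $e$, charge this payment.
\item Otherwise $e$ is primal with right $f$, and $e$ is in $F$ or is a loose
gate. If $e$ is the extra edge of $f$, charge nothing. If not, then $\nx(e)$
releases $e$ and is not an open gate. Charge the payment of $f$ for $\nx(e)$.
\end{itemize}
In the last case $\nx(e)$ is in no box, because the tail of $e$ is in no box
and no edge of a box leaves an attachment. Moreover $\nx(e)$ is not in $F$,
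since it releases an edge. So it lies in $P\subseteq T'$ and is not charged by
the first rule.

Thus no payment is charged twice. At most one edge of $f$ is uncharged, and
only if $f$ is an exceptional inner face. This proves (b) and (c).
\end{proof}

\begin{theorem}\label{thm}
Every planar 3-connected graph $G$ has a spanning tree $T$ of maximum degree
at most 3 whose co-tree has maximum degree at most 4. Moreover, every vertex
of degree 4 in the co-tree belongs to a set of three vertices whose removal
disconnects $G^*$.
\end{theorem}
\begin{proof}
Choose three vertices $x_0,x_1,x_2$ on the outer face of $G$. Surround $G$ by
a triangle $y_0y_1y_2$ and add the edges $x_iy_i$. This gives a patch whose
inner faces are the bounded faces of $G$. Apply Proposition~\ref{prop} with
$I=\{0,1,2\}$ and delete the three leaves $y_i$. The result is a spanning
3-tree $T$ of $G$.

The outer face of $G$ was split into $t_0,t_1,t_2$, so by (c) it has at most
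three edges outside $T$. By (b), every other face has at most four, and it has
four only if it is exceptional. An exceptional face is one of three bounded
faces of $G$ that surround a cycle. In $G^*$ these three separate the faces
inside the cycle from the outer face.
\end{proof}

\begin{corollary}\label{cor}
Conjecture~\ref{con} holds for every planar 3-connected graph $G$ such that
$G$ or $G^*$ is 4-connected.
\end{corollary}
\begin{proof}
If $G^*$ is 4-connected, then the co-tree in Theorem~\ref{thm} has no vertex
of degree 4. If $G$ is 4-connected, apply the theorem to $G^*$ and exchange
the two trees.
\end{proof}

\section{Conclusion}

We have reached Barnette's optimal bound for the tree while exceeding it by at
most one in the co-tree, and only at 3-vertex cuts of the dual. By duality,
the roles of the two trees can be exchanged. The proof is constructive, but we
do not know how to match the linear running time of \cite{Bie14,OS24}.

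What separates Theorem~\ref{thm} from Gr\"unbaum's conjecture is the extra
edges of Section~\ref{se:primal}. It is natural to replace them by treating
primal cycles with boxes as well. The obstacle is that opening a gate for a
dual cycle can cancel a primal release, and vice versa, so each procedure can
undo the progress of the other. It remains open whether the two can be
coordinated.

\end{document}
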